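\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\FR}{\mathrm{FR}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cb}[2]{[\![#1,#2]\!]}

\begin{document}
\title{\Large\bf Normal forms of generalized classical dynamical r-matrices and moduli spaces of flat connections on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
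\maketitle

\begin{abstract}
In this paper, we classify the germs of generalized classical dynamical r-matrices of an arbitrary Lie algebra up to diffeomorphisms and gauge transformations. A transitive germ is determined by an integer and a Lagrangian subalgebra of the double. We then describe the Atiyah-Bott structure by an explicit dynamical r-matrix near every flat connection, for every surface and every Lie group with quadratic Lie algebra. This r-matrix depends only on the holonomy along one curve. Every r-matrix produced by X.~Xu's gauge fixing procedure is locally equivalent to its product with a decoupled symplectic manifold, and its number of dynamical variables is the least possible.
\end{abstract}

\section{Introduction}
Classical dynamical r-matrices were introduced by Felder \cite{Felder}, and their classification was begun by Etingof and Varchenko \cite{EV}. Etingof and Schiffmann \cite{ES} described the formal solutions over the dual of a subalgebra $\h\subset\g$ when $\h$ has an invariant complement. Parmentier and Pujol \cite{PP,Pujol} extended this to Lie quasi-bialgebras, again with an invariant complement. Liu and Xu \cite{LX2} allowed the base to be any Poisson manifold. They showed that the resulting generalized dynamical r-matrices describe coboundary Lie bialgebroid structures on $TU\oplus\g$, and so reduced the local study of these to a system of differential equations.

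The same equations arise on moduli spaces of flat connections. The Atiyah-Bott structure \cite{AB} is a reduction of a Poisson \cite{FR} or quasi-Poisson \cite{AKM} structure on a space of holonomies. Meusburger and Sch\"onfeld \cite{MS} found dynamical r-matrices by fixing the gauge for $G=\mathrm{ISO}(2,1)$. X.~Xu \cite[Theorem 3.4]{Xu} treated general $G$. If $G$ acts locally freely on the product $\mathcal C_1\times\mathcal C_2$ of the conjugacy classes at two punctures, then each cross-section $U$ carries a generalized dynamical r-matrix, and the reduced bracket is a Fock-Rosly bracket built from it. This r-matrix is defined in terms of $\mathcal C_1$, $\mathcal C_2$ and the gauge, and involves all $\dim\mathcal C_1+\dim\mathcal C_2-\dim G$ coordinates of $U$. Morales Parra and Schroers \cite{MPS} studied the groups of three-dimensional gravity and described the gauge fixed brackets by r-matrices over Cartan subalgebras. Recently \'Alvarez \cite{Al} constructed symplectic groupoids for brackets of this kind.

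In this paper, we remove the hypotheses of Xu's theorem and determine its r-matrix. To each $a\in G$ we attach an explicit r-matrix on a transversal $N$ to the conjugacy class of $a$. Our main result, Theorem \ref{main}, says that this r-matrix describes the bracket wherever the holonomy along a separating curve is close to $a$. No punctures and no freeness are needed, provided that one keeps $\dim\g_a$ first class constraints, where $\g_a=\ker(\Ad_a-1)$. In the locally free case we solve these constraints and find that Xu's base splits as $S\times N$, with $S$ symplectic and completely decoupled. No gauge couples fewer than $\dim N=\dim\g_a$ variables. For $G=\mathrm{SL}_d$ with regular classes and regular holonomy, this replaces $(d-1)^2$ dynamical variables by $d-1$. We also classify the germs of all generalized dynamical r-matrices, with no assumption on $\g$ or on invariant complements (Theorem \ref{class}).

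Our tools are Moser's method and Dirac geometry. The link between dynamical r-matrices, Dirac structures and Lagrangian subalgebras comes from \cite{LX1}, see also \cite{KS}. The Dirac description of group valued moment maps comes from \cite{ABM,BC}. For compact $G$, our Theorems \ref{partial} and \ref{complete} are close to the cross-section theorem of \cite{AKM} and the normal form of \cite{BTW}. Poisson structures on preimages of slices are constructed in great generality in \cite{BM}.

Section 2 contains the classification, the construction of the r-matrices on $N$, and their role in quasi-Poisson reduction. Section 3 applies these results to moduli spaces and ends with explicit examples. Theorem numbers of \cite{Xu} refer to its arXiv version.

\section{Generalized classical dynamical r-matrices and Dirac structures}
Let $G$ be a Lie group with Lie algebra $\g$, and fix a $G$-invariant $\Omega\in\wedge^3\g$. For a manifold $U$, let $A=TU\oplus\g$ be the Lie algebroid with bracket
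$$[X+x,Y+y]=[X,Y]+Xy-Yx+[x,y].$$
Given a bivector field $\pi$, a tensor $\theta=\sum X_i\otimes e_i\in\Gamma(TU\otimes\g)$ and a map $r:U\to\wedge^2\g$, put
$$\hat\theta=\sum X_i\wedge e_i,\qquad \Lambda=\pi+\hat\theta+r\in\Gamma(\wedge^2A).$$
We write $\Lambda^\sharp\beta=\Lambda(\beta,\cdot)$ and $\theta^\sharp\alpha=\sum\alpha(X_i)e_i$. The Schouten bracket is normalized so that $\frac12[\pi,\pi](df_1,df_2,df_3)=\{f_1,\{f_2,f_3\}\}+c.p.$

\begin{defi}[\cite{LX2}]
The section $\Lambda$, or the triple $(\pi,\theta,r)$, is a generalized dynamical r-matrix if $\frac12[\Lambda,\Lambda]=\Omega$.
\end{defi}
Felder's case is that of an open set $U\subset\h^*$ with its linear Poisson structure, $\theta^\sharp$ being the inclusion $\h\subset\g$. We then call $\Lambda$ \emph{classical}.

A map $g:U\to G$ acts on $A$ by $X+x\mapsto X+\Ad_g(x-g^{-1}dg(X))$. The induced map $\Lambda\mapsto\Lambda^g$ is the gauge transformation of \cite[Section 2.3]{Xu}, up to sign conventions. An \emph{equivalence} is a composition of a gauge transformation and a diffeomorphism of the base. Germs are taken at a base point $o$, which equivalences of germs must respect.

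Let $\dd=\g\oplus\g^*$ have its natural pairing and the bracket that extends that of $\g$ by $[x,\xi]=\ad^*_x\xi$ and $[\xi,\zeta]=-\Omega(\xi,\zeta,\cdot)$. The bundle $E=TU\oplus T^*U\oplus\dd=A\oplus A^*$ is a Courant algebroid, with anchor the projection to $TU$ and
\begin{align*}
\la X+\alpha+z,Y+\beta+w\ra&=\alpha(Y)+\beta(X)+\la z,w\ra,\\
\cb{X+\alpha+z}{Y+\beta+w}&=[X,Y]+\big(L_X\beta-\iota_Yd\alpha+\la dz,w\ra\big)+\big([z,w]+Xw-Yz\big).
\end{align*}
A Dirac structure is a Lagrangian subbundle closed under the bracket. The graph $L_\Lambda=\{\Lambda^\sharp\beta+\beta:\beta\in A^*\}$ is a Dirac structure if and only if $\frac12[\Lambda,\Lambda]=\Omega$ \cite{LWX,LX1,Roy}. Thus generalized dynamical r-matrices are the same as Dirac structures transverse to $A$.

\subsection{Extended gauge transformations}
Let $\mathcal D$ be a Lie group with Lie algebra $\dd$ whose adjoint action preserves the pairing. Unless stated otherwise it is the simply connected one. Let $\eta_{\mathcal D}(z_1,z_2,z_3)=\frac12\la z_1,[z_2,z_3]\ra$ be its bi-invariant 3-form. For $u:U\to\mathcal D$ and $B\in\Omega^2(U)$, put $\omega=u^{-1}du$ and
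$$\Psi_{u,B}(X+\alpha+z)=X+\big(\alpha+\iota_XB+\la\omega,z\ra-\tfrac12\la\omega,\omega(X)\ra\big)+\Ad_u(z-\omega(X)).$$
These maps are familiar from the theory of transitive Courant algebroids \cite{Sev}. We check the properties we need.

\begin{lem}\label{psi}
The map $\Psi=\Psi_{u,B}$ preserves the pairing. For sections $s_i$ with anchors $X_i$,
$$\la\cb{\Psi s_1}{\Psi s_2}-\Psi\cb{s_1}{s_2},\Psi s_3\ra=(dB+u^*\eta_{\mathcal D})(X_1,X_2,X_3).$$
Moreover $\Psi_{u,B}\Psi_{u',B'}=\Psi_{uu',B''}$ for some $B''$.
\end{lem}
\pf The first claim is immediate. It implies, with the Courant axioms, that the left side of the formula is a skew-symmetric tensor. Since $\Psi$ induces an automorphism of the Lie algebroid $E/T^*U=TU\oplus\dd$, this tensor vanishes when $X_3=0$. Hence it is a 3-form on $U$, and we may take the $s_i=X_i$ to be commuting vector fields.

Put $w_i=(X_iu)u^{-1}$. Then $\Psi X_i=X_i+\alpha_i-w_i$, where $\alpha_i(X_j)=B(X_i,X_j)-\frac12\la w_i,w_j\ra$. Using $X_iw_j-X_jw_i=[w_i,w_j]$, the left side becomes
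$$X_1\alpha_2(X_3)-X_2\alpha_1(X_3)+X_3\alpha_1(X_2)+\la X_3w_1,w_2\ra=dB(X_1,X_2,X_3)+\tfrac12\la w_1,[w_2,w_3]\ra.$$
Finally, $\Psi_{u,B}\Psi_{u',B'}$ and $\Psi_{uu',0}$ are isometries that induce the same map on $E/T^*U$. So they differ by some $\Psi_{1,B''}$. \qed

\medskip
Let $\T$ be the group of germs $\Psi_{u,B}$ with $u(o)=1$ and $dB+u^*\eta_{\mathcal D}=0$. Equivalences act on $E=A\oplus A^*$ and normalize $\T$. A gauge transformation with $g(o)=1$ is the element $\Psi_{g,0}$ of $\T$, where $g$ is lifted to $\mathcal D$ near $o$. We call two germs of Dirac structures \emph{isomorphic} if they are related by an equivalence composed with an element of $\T$.

A time dependent section $s_t$ of $E$ has a flow $F_t$, defined by $\frac d{dt}F_t\sigma=-\cb{s_t}{F_t\sigma}$, which preserves the pairing and the bracket. The flow of sections of a Dirac structure preserves that structure. The flow of sections of $A$ consists of equivalences.

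\begin{lem}\label{moser}
Let $S\subset U$ be a submanifold, $L_0$ a Dirac structure, and $F_t$ the flow of sections $s_t$ that vanish along $S$. Suppose that $L_t=F_tL_0$ is transverse to $A$ along $S$ for $0\le t\le1$. Then an equivalence defined near $S$ carries $L_0$ to $L_1$. Its diffeomorphism fixes $S$ pointwise and its gauge transformation equals $1$ on $S$.
\end{lem}
\pf Near $S$ we have $E=A\oplus L_t$ for all $t$. Write $s_t=a_t+l_t$ accordingly. Both summands vanish along $S$. So the flow $F'_t$ of $a_t$ exists near $S$ up to time $1$, and consists of equivalences of the required kind. Now $F_t^{-1}F_t'$ is the flow of $-F_t^{-1}l_t\in\Gamma(L_0)$, so it preserves $L_0$. Hence $F'_1L_0=L_1$. \qed

\subsection{Local classification of generalized dynamical r-matrices}
Let $L$ be a germ of Dirac structure, and let $W\subset T_oU$ be the image of $L_o$ under the anchor. We call $L$ \emph{transitive} if $W=T_oU$. Every classical dynamical r-matrix is transitive. The \emph{type} of $L$ is
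$$\fl=\{z\in\dd:\ \alpha+z\in L_o\text{ for some }\alpha\in T_o^*U\}.$$
It is Lagrangian in $\dd$. It is a subalgebra, as one sees by bracketing two sections of $L$ whose anchors vanish at $o$. Elements of $\T$ preserve $W$ and $\fl$, and a gauge transformation $g$ replaces $\fl$ by $\Ad_{g(o)}\fl$.

The next lemma is a version of the splitting theorem for Dirac structures \cite{Bl,BLM}.

\begin{lem}\label{split}
The germ $L$ is isomorphic to $TW\times L'$ on $W\times V$, where $L'$ is a germ of Dirac structure on a manifold $V$ whose anchor vanishes at the base point. The germ $L'$ is unique up to isomorphism.
\end{lem}
\pf If $W\ne0$, choose coordinates $y_i$ centred at $o$ in which $L$ has a section $s=\partial_1+\alpha+z$. Solve $u^{-1}\partial_1u=z$ with $u=1$ on $\{y_1=0\}$, and choose $B$ with $dB=-u^*\eta_{\mathcal D}$. Then $\Psi_{u,B}s=\partial_1+\alpha'$, and $\alpha'(\partial_1)=0$ by isotropy. Integrating the coefficients of $\alpha'$ in $y_1$ gives a 1-form $\gamma$ with $\iota_{\partial_1}d\gamma=\alpha'$. Thus $\Psi_{u,B-d\gamma}L$ contains $\partial_1$. It is therefore invariant under translation in $y_1$ and orthogonal to $\partial_1$. So it is the product of $T\R$ and a Dirac structure in the other variables. Existence follows by induction.

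For a submanifold $C$ transverse to $W$, put
$$L|_C=\{X+\alpha|_{TC}+z:\ X+\alpha+z\in L,\ X\in TC\}.$$
This operation commutes with isomorphisms. If $C\subset W\times V$ is transverse to $W$ and of dimension $\dim V$, then the projection $C\to V$ identifies $(TW\times L')|_C$ with $L'$. This gives uniqueness. \qed

\medskip
We call $L'$ the \emph{transverse part} of $L$. It has the same type as $L$.

\begin{thm}\label{class}
Let $\g$ and $\Omega$ be arbitrary. Assign to a germ $\Lambda=(\pi,\theta,r)$ the integer $k=\frac12\operatorname{rank}\pi(o)$ and the transverse part $L'$ of $L_\Lambda$.
\begin{itemize}
\item[(a)] This is a bijection from equivalence classes of germs of generalized dynamical r-matrices to pairs $(k,[L'])$. Here $k\ge0$, and $[L']$ is any isomorphism class of germs of Dirac structures whose anchor vanishes at the base point. One has $\dim U=\dim V+\dim(\fl\cap\g)+2k$.
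\item[(b)] Equivalence classes of transitive germs are in bijection with pairs consisting of an integer $k\ge0$ and a $G$-conjugacy class of Lagrangian subalgebras $\fl\subset\dd$. In particular, a transitive germ is determined up to equivalence by its value $\Lambda(o)$.
\end{itemize}
\end{thm}

We first treat the problem in one fibre. If $\Psi_{u,B}\in\T$ has $du_o=\tau$ and $B_o=b$, then it acts on $E_o$ by
\begin{equation}\label{lin}
p(\tau,b)=\exp\nu,\qquad \nu(X+\alpha+z)=\iota_Xb+\la\tau,z\ra-\tau(X),\qquad\nu^3=0.
\end{equation}

\begin{lem}\label{linear}
Let $W$ be a vector space, $\fl\subset\dd$ a Lagrangian subspace and $\h=\fl\cap\g$. Consider the Lagrangian subspaces $Q\subset W\oplus W^*\oplus\dd$ of type $\fl$ that project onto $W$ and are transverse to $W\oplus\g$.
\begin{itemize}
\item[(a)] They exist if and only if $\dim W=\dim\h+2k$ for an integer $k\geq0$. The $\wedge^2W$ component of the bivector whose graph is $Q$ then has rank $2k$.
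\item[(b)] Any two are related by $\mathrm{GL}(W)$ and the maps $p(\tau,0)$ with $\tau\in\Hom(W,\g)$.
\item[(c)] Each is of the form $p(\tau,b)(W\oplus\fl)$ with $\tau\in\Hom(W,\dd)$ and $b\in\wedge^2W^*$.
\end{itemize}
\end{lem}
\pf Write $Q$ as the graph of $\Lambda=\pi+\hat\theta+r\in\wedge^2(W\oplus\g)$. It projects onto $W$ exactly when $\Lambda^\sharp$ is injective on $W^*$. In that case $\theta^\sharp$ maps $\ker\pi^\sharp$ isomorphically onto $\fl\cap\g=\h$.

Let $W_1=\operatorname{im}\pi^\sharp$ and choose a complement $W_0$. For $\tau\in\Hom(W,\g)$, the map $p(\tau,0)$ pushes $\Lambda$ forward by $X+x\mapsto X+x-\tau(X)$. As $\pi$ is nondegenerate on $W_1$, a suitable $\tau$ removes the $W_1\otimes\g$ component of $\theta$. Then $\theta$ identifies $W_0$ with $\h^*$, and
$$\fl=\{x+r^\sharp\xi+\xi:\ x\in\h,\ \xi\in\operatorname{ann}\h\}.$$
Every Lagrangian subspace that meets $\g$ in $\h$ has this form, for a unique class of $r$ modulo $\h\wedge\g$. This proves (a). Maps $\tau$ that vanish on $W_1$ add arbitrary elements of $\h\wedge\g$ to $r$. Choosing a Darboux basis of $W_1$, we get (b).

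For (c), choose a linear lift $X\mapsto X+\alpha_X+z_X\in Q$. Put $\tau(X)=-z_X$ and $\iota_Xb=\alpha_X+\frac12\la\tau,\tau(X)\ra$. The form $b$ is skew because $Q$ is isotropic. The Lagrangian subspace $p(\tau,b)^{-1}Q$ contains $W$ and has type $\fl$, so it is $W\oplus\fl$. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{class}.} Let $\mathsf h$ be the radial homotopy operator at the origin. For a closed form $\mu$ of positive degree, $\mathsf h\mu$ is a primitive of $\mu$ that vanishes at the origin. For $\Psi\in\T$ with linear part $p(\tau,b)$, we have
\begin{equation}\label{fibre}
\big(\Psi(TW\times L')\big)_o=Q\oplus T_o^*V,\qquad Q=p(\tau|_W,b|_W)(W\oplus\fl).
\end{equation}
This is transverse to $A_o$ if and only if $Q$ is transverse to $W\oplus\g$. The dimension formula now follows from Lemmas \ref{split} and \ref{linear}(a).

\emph{Existence.} Given $(k,L')$, choose $W$ and $Q=p(\tau,b)(W\oplus\fl)$ as in Lemma \ref{linear}. Put $u=\exp\circ\,\tau$ and $B=b-\mathsf h(u^*\eta_{\mathcal D})$ on $W$, and pull them back to $W\times V$. By \eqref{fibre}, $\Psi_{u,B}(TW\times L')$ is transverse to $A$ near $o$. It has the prescribed invariants.

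\emph{Uniqueness.} Take two germs with the same invariants. By Lemma \ref{split}, after applying equivalences their graphs are
$$L_i=\Psi_i(TW\times L'),\qquad i=0,1,$$
with the same $W$ and $L'$, and with $\Psi_i\in\T$. This form is preserved by $\mathrm{GL}(W)$ and by the gauge transformations $\exp\circ\,\tau$ with $\tau\in\Hom(W,\g)$. By \eqref{fibre} and Lemma \ref{linear}(b), we may therefore assume that $(L_0)_o=(L_1)_o$.

Write $\Psi_1\Psi_0^{-1}=\Psi_{u,B}$. Its linear part $\exp\nu$ preserves $(L_0)_o$. Since $\nu$ is nilpotent, so does $\exp t\nu$ for every $t$. Put
$$u_t=\exp(t\log u),\qquad B_t=-\mathsf h(u_t^*\eta_{\mathcal D})+t\big(B+\mathsf h(u^*\eta_{\mathcal D})\big).$$
Then $F_t=\Psi_{u_t,B_t}$ is a path in $\T$ from the identity to $\Psi_{u,B}$. Its linear part is $\exp t\nu$ by \eqref{lin}. Hence the fibre of $F_tL_0$ at $o$ is constant, and so it is transverse to $A_o$.

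By Lemma \ref{psi}, $F_{t+\epsilon}F_t^{-1}$ has the form $\Psi_{v_\epsilon,C_\epsilon}\in\T$, with $(v_0,C_0)=(1,0)$. Let $z_t$ and $\beta_t$ be the derivatives of $v_\epsilon$ and $C_\epsilon$ at $\epsilon=0$. Then $z_t(o)=0$, and $d\beta_t=0$ because $v_\epsilon^*\eta_{\mathcal D}=O(\epsilon^3)$. Differentiating the definition of $\Psi$ gives
$$\dot F_tF_t^{-1}(X+\alpha+w)=\iota_X\beta_t+\la dz_t,w\ra+[z_t,w]-Xz_t=\cb{z_t-\mathsf h\beta_t}{X+\alpha+w}.$$
So $F_t$ is the flow of sections that vanish at $o$. Lemma \ref{moser} with $S=\{o\}$ shows that $L_0$ and $L_1$ are equivalent. This proves (a).

Part (b) is the case where $V$ is a point. Then $L'=\fl$, and isomorphism means conjugation by $G$. \qed

\medskip
For $\g=0$, part (a) is Weinstein's splitting theorem. So the transverse part cannot be made explicit in general. Our equivalence is coarser than that of \cite{ES}, which fixes the coordinates on $\h^*$ and allows only equivariant gauge transformations. This is why the infinite-dimensional moduli of \cite[Remark 2]{ES} do not appear in (b).

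\subsection{Generalized dynamical r-matrices from slices in $G$}
From now on, $\g$ carries a nondegenerate $G$-invariant symmetric form, which identifies $\g^*$ with $\g$. We put $\phi(x,y,z)=\frac12\la x,[y,z]\ra$ and $\Omega=-\frac12\phi$. Let $\eta$ be the bi-invariant 3-form on $G$ defined by $\phi$. The map $x+\xi\mapsto(x+\frac12\xi,x-\frac12\xi)$ identifies $\dd$ with $\g\oplus\g$, with pairing $\la x,x'\ra-\la y,y'\ra$.

For $n:U\to G$ and $B\in\Omega^2(U)$, write $\vartheta=n^{-1}dn$. Take $\mathcal D=G\times G$ and define $L(n,B)=\Psi_{(n^{-1},1),B}(A)$. Explicitly,
\begin{equation}\label{LnB}
L(n,B)=\Big\{X+\alpha+(x,y):\ \vartheta(X)=x-\Ad_n^{-1}y,\ \ \alpha=\iota_XB-\tfrac12\la\vartheta,x+\Ad_n^{-1}y\ra\Big\}.
\end{equation}
By Lemma \ref{psi}, this is a Dirac structure if and only if $dB=n^*\eta$. It is transitive, and its elements with zero anchor are
\begin{equation}\label{K}
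-\la\vartheta,v\ra+(v,\Ad_nv),\qquad v\in\g.
\end{equation}
So its type at a point where $n=a$ is the graph $\fl_a$ of $\Ad_a$, and $\fl_a\cap\g=\g_a$.

\begin{defi}
A dynamical slice is a submanifold $n:N\hookrightarrow G$, together with a primitive $B_N$ of $n^*\eta$, such that $L(n,B_N)$ is transverse to $A$. We write $\Lambda_N=(\pi_N,\theta_N,r_N)$ for the corresponding generalized dynamical r-matrix.
\end{defi}
By \eqref{LnB}, $\Lambda_N^\sharp(\alpha+\xi)=X+x$ is the unique solution of the linear system
\begin{equation}\label{system}
\begin{aligned}
\vartheta(X)&=(1-\Ad_n^{-1})x+\tfrac12(1+\Ad_n^{-1})\xi,\\
\alpha&=\iota_XB_N-\tfrac12\big\la\vartheta,(1+\Ad_n^{-1})x+\tfrac12(1-\Ad_n^{-1})\xi\big\ra .
\end{aligned}
\end{equation}

\begin{pro}\label{minimal}
Let $a\in G$ be arbitrary, with conjugacy class $\mathcal C$. Let $N\ni a$ satisfy $T_aG=T_aN\oplus T_a\mathcal C$, and let $B_N$ be any primitive of $\eta|_N$ near $a$. Then a neighbourhood of $a$ in $N$ is a dynamical slice, of dimension $\dim\g_a$, and $\pi_N(a)=0$.
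\end{pro}
\pf In the left trivialization, $T_a\mathcal C=(1-\Ad_a^{-1})\g=\g_a^\perp$. Hence $x\mapsto\la\vartheta,x\ra$ is an isomorphism $\g_a\to T_a^*N$. Put $\xi=0$ in \eqref{system} at the point $a$. The first equation gives $X=0$ and $x\in\g_a$. The second then reads $\alpha=-\la\vartheta,x\ra$. So $\alpha=\xi=0$ forces $X+x=0$, which is transversality. We have also shown that $\pi_N^\sharp\alpha=0$ at $a$. \qed

\medskip
We call such an $N$ a \emph{minimal slice} at $a$. By Theorem \ref{class}(b), the germ of $\Lambda_N$ depends up to equivalence only on the conjugacy class of $a$.

\subsection{Quasi-Poisson reduction along slices}
For a $G$-manifold $M$, let $\rho(x)_m=\frac d{dt}|_{t=0}\exp(-tx)\cdot m$. Following \cite{AKM}, a quasi-Poisson structure is an invariant bivector field $\pi_M$ with $[\pi_M,\pi_M]=\rho(\phi)$. It is \emph{nondegenerate} if $\operatorname{im}\pi_M^\sharp+\rho(\g)=TM$. A moment map is an equivariant map $\Phi:M\to G$ such that the forms $\mu_v=\la\Phi^{-1}d\Phi,v\ra$ satisfy
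\begin{equation}\label{moment}
\pi_M^\sharp\mu_v=\tfrac12\rho\big((1+\Ad_\Phi)v\big),\qquad v\in\g.
\end{equation}
Equivariance gives $\rho^*\mu_v=(1-\Ad_\Phi)v$. The fusion product $M\ast P$ has the bivector $\pi_M+\pi_P-\frac12\sum\rho_M(e_i)\wedge\rho_P(e^i)$, for dual bases $e_i,e^i$, and the moment map $\Phi_M\Phi_P$. The last term of this bivector vanishes on pairs of invariant functions.

A \emph{cross-section} is a map $\iota:U\to M$ such that $j(X+x)=d\iota(X)-\rho(x)$ is an isomorphism $A\to\iota^*TM$. We use three results of Xu.
\begin{itemize}
\item The section $\Lambda=j^{-1}\pi_M$ is a generalized dynamical r-matrix \cite[Theorem 2.7]{Xu}.
\item For any generalized dynamical r-matrix $\Lambda$ on $U$ and any quasi-Poisson manifold $P$, the bivector
$$\Pi(\Lambda,P)=\pi+\rho_P(\hat\theta)+\rho_P(r)+\pi_P$$
is Poisson on $U\times P$ \cite[Theorem 2.9]{Xu}.
\item If $\Lambda$ comes from a cross-section of $M$, then $\Pi(\Lambda,P)$ is the reduction of $M\ast P$ \cite[Theorem 2.12]{Xu}.
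\end{itemize}
It follows from the definition of $j$ that the cross-section $g\cdot\iota$ gives $\Lambda^g$.

Our first reduction theorem makes no assumption on the action.

\begin{thm}\label{partial}
Let $N$ be a dynamical slice, $M$ a quasi-Poisson manifold with moment map $\Phi$, and $P$ a quasi-Poisson manifold.
\begin{itemize}
\item[(a)] The set $Y=\Phi^{-1}(N)$ is a submanifold, $G\cdot Y$ is open, and
$$\pi_Y=\pi_M|_Y-\rho_M(r_N\circ\Phi)$$
is a Poisson structure on $Y$. It is symplectic if $M$ is nondegenerate.
\item[(b)] Give $Y\times N\times P$ the Poisson structure $\pi_Y+\Pi(\Lambda_N,P)$. The submanifold $Z=\{n=\Phi(y)\}\cong Y\times P$ is coisotropic. Its characteristic directions are exactly the directions of the $G$-orbits in $M\times P$ that are tangent to $Y\times P$.
\item[(c)] The bracket of two invariant functions on $M\ast P$ agrees on $Z$ with the bracket of any extensions to $Y\times N\times P$ of their restrictions to $Z$.
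\end{itemize}
\end{thm}
\pf (a) The first equation of \eqref{system} is solvable for all $\xi$, so $N$ is transverse to the conjugacy classes. By equivariance, $\Phi$ is transverse to $N$, and $TM=TY+\rho_M(\g)$ along $Y$. Thus $Y$ is a submanifold and $G\cdot Y$ is open.

The section $-\Lambda_N$ is also a generalized dynamical r-matrix. So $\Pi=\Pi(-\Lambda_N,M)$ is Poisson on $N\times M$. The conormal bundle of $\Gamma=\{(\Phi(y),y):y\in Y\}$ is spanned by the covectors $c_v=(-\la\vartheta,v\ra,\mu_v)$. By \eqref{K},
$$\Lambda_N^\sharp\big(-\la\vartheta,v\ra+(1-\Ad_n)v\big)=\tfrac12(1+\Ad_n)v.$$
Together with \eqref{moment}, this gives $\Pi^\sharp c_v=0$ along $\Gamma$. Hence $\Gamma$ is a Poisson submanifold. Projecting to $M$, we see that $\pi_Y$ is tangent to $Y$ and Poisson. Applying $\Pi^\sharp$ to $(\alpha,0)$, with $\alpha\in T^*N$, gives
\begin{equation}\label{ham}
\pi_Y^\sharp\Phi^*\alpha=-\rho_M(\theta_N^\sharp\alpha),\qquad d\Phi\big(\rho_M(\theta_N^\sharp\alpha)\big)=\pi_N^\sharp\alpha.
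\end{equation}
Also, \eqref{system} with $\xi=0$ shows that
\begin{equation}\label{resid}
\rho_M(x)\in TY\iff x\in\operatorname{im}\theta_N^\sharp .
\end{equation}

Suppose that $\beta\in T_y^*Y$ and $\pi_Y^\sharp\beta=0$. By \eqref{ham} and \eqref{resid}, $\beta$ vanishes on $T_yY\cap\rho_M(\g)$. So it extends to a covector on $M$ that vanishes on $\rho_M(\g)$. This extension satisfies $\pi_M^\sharp\beta=\pi_Y^\sharp\beta=0$. If $M$ is nondegenerate, then $\beta=0$.

(b) For $f\in C^\infty(N)$, put $x=\theta_N^\sharp df$. By \eqref{ham}, the Hamiltonian vector field of $f(n)-f(\Phi(y))$ along $Z$ is
$$\rho_M(x)+\pi_N^\sharp df+\rho_P(x),$$
and it is tangent to $Z$. The assertion follows from \eqref{resid}.

(c) By (b), invariant functions $F,F'$ are constant along the characteristic directions. So the choice of extensions is irrelevant, and we take them independent of $n$. Since $\rho_P^*dF=-\rho_M^*dF$, and likewise for $F'$, their bracket on $Z$ is
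$$\big(\pi_M-\rho_M(r_N)+\rho_P(r_N)+\pi_P\big)(dF,dF')=(\pi_M+\pi_P)(dF,dF').$$
This is the bracket of $M\ast P$. \qed

\medskip
We now remove the remaining constraints. If the stabilizer of a point is discrete, then $\Phi$ is a submersion there. Indeed, $\mu_v=0$ implies $\Ad_\Phi v=v$, and then $\rho(v)=0$ by \eqref{moment}.

\begin{thm}\label{complete}
Let $M$ be a nondegenerate quasi-Poisson manifold with moment map $\Phi$, and let $N$ be a minimal slice at $a$. Let $S\subset\Phi^{-1}(a)$ be a submanifold along which the stabilizers are discrete and
$$T\Phi^{-1}(a)=TS\oplus\rho(\g_a).$$
Then there are a symplectic Poisson structure $\pi_S$ on $S$, and a cross-section $\iota$ defined on a neighbourhood of the whole of $S\times\{a\}$ in $S\times N$, such that
$$\iota(s,a)=s,\qquad\Phi(\iota(s,n))=n,$$
and the r-matrix of $\iota$ is $(\pi_S+\pi_N,\theta_N,r_N)$.
\end{thm}
Such an $S$ passes through every point of $\Phi^{-1}(a)$ with discrete stabilizer. The conditions on $S$ are also necessary for the conclusion. The proof needs one more lemma.

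\begin{lem}\label{section}
Let $\iota:U\to M$ be any cross-section of such an $M$, and put $n=\Phi\circ\iota$. Then the graph of its r-matrix is $L(n,B)$, for a 2-form $B$ with $dB=n^*\eta$.
\end{lem}
\pf We have $j^*\mu_v=\la\vartheta,v\ra+(\Ad_n-1)v$. By \eqref{moment}, $\Lambda^\sharp$ sends this to $-\frac12(1+\Ad_n)v$. So $L_\Lambda$ contains the elements \eqref{K}. Therefore $\Psi_{(n^{-1},1),0}^{-1}L_\Lambda$ contains $\g$, and is the sum of $\g$ and a Lagrangian subbundle of $TU\oplus T^*U$. By nondegeneracy this subbundle projects onto $TU$, so it is the graph of a 2-form $B$. Thus $L_\Lambda=L(n,B)$. Since $L_\Lambda$ is a Dirac structure, $dB=n^*\eta$. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{complete}.} Identify $S$ with $S\times\{a\}$, choose coordinates on $N$ centred at $a$, and let $n:S\times N\to N$ be the projection. We work on a neighbourhood of $S$ that is star-shaped in the $N$ direction, and shrink it as needed.

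Lift the radial lines of $N$ using an Ehresmann connection for $\Phi$. This extends the inclusion of $S$ to a map $\iota_0$ with $\Phi\circ\iota_0=n$. Suppose that $d\iota_0(X)=\rho(x)$ at a point of $S$. Applying $d\Phi$ gives $X\in TS$ and $x\in\g_a$, and then $X=x=0$ by hypothesis. By a dimension count, $\iota_0$ is a cross-section near $S$. By Lemma \ref{section}, the graph of its r-matrix is some $L(n,B_0)$.

We claim that, for any 2-form $B$, the bundle $L(n,B)$ is transverse to $A$ at a point of $S$ if and only if the pullback of $B$ to $S$ is nondegenerate there. By \eqref{LnB}, the intersection consists of the elements $X+(x,x)$ with
$$X\in TS,\qquad x\in\g_a,\qquad\iota_XB=\la\vartheta,x\ra.$$
The map $x\mapsto\la\vartheta,x\ra$ identifies $\g_a$ with the conormal space of $S$. So the intersection is isomorphic to the kernel of the pullback of $B$. This proves the claim.

It follows that the pullback $\omega_S$ of $B_0$ is nondegenerate. It is closed because $dB_0=n^*\eta$. Put $B_1=\omega_S+B_N$. The form $B_1-B_0$ is closed and pulls back to zero on $S$. The radial homotopy in $N$ therefore gives $B_1-B_0=d\gamma$, where $\gamma$ vanishes at the points of $S$.

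The flow of the section $\gamma$ carries $L(n,B_0)$ to $L(n,B_0+t\,d\gamma)$. By the claim, all of these are transverse to $A$ along $S$. Apply to $\iota_0$ the equivalence given by Lemma \ref{moser}. We obtain a cross-section $\iota$ that agrees with $\iota_0$ on $S$ and has graph
$$L(n,B_1)=\operatorname{graph}(\omega_S)\times L_{\Lambda_N}.$$
Its r-matrix is therefore $(\pi_S+\pi_N,\theta_N,r_N)$, where $\pi_S^\sharp$ is the inverse of $X\mapsto\iota_X\omega_S$.

Finally, put $n'=\Phi\circ\iota$. By Lemma \ref{section}, $L(n,B_1)=L(n',B')$ for some $B'$. Comparing the elements \eqref{K} gives $n'^{-1}dn'=n^{-1}dn$. Since $n'=n$ on $S$, we have $n'=n$ near $S$. \qed

\section{Dynamical r-matrices and the Atiyah-Bott structure}
\subsection{The moduli space as a quasi-Poisson quotient}
Let $\Sigma$ be a compact connected oriented surface with $\ell\ge0$ punctures, labelled by conjugacy classes $\mathcal C_1,\dots,\mathcal C_\ell$. Put
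$$P_\Sigma=\mathcal C_1\ast\dots\ast\mathcal C_\ell\ast D(G)\ast\dots\ast D(G),$$
with one copy of the fused double $D(G)=G\times G$ for each handle. The moment map of $\mathcal C_i$ is the inclusion, and that of $D(G)$ is the commutator. These spaces and their fusion products are nondegenerate quasi-Poisson manifolds. The moduli space of flat connections is $\Phi^{-1}(1)/G$, and the Atiyah-Bott bracket is induced by the bracket of invariant functions on $P_\Sigma$. See \cite{AKM}, and \cite{ABM,LS} for noncompact $G$.

Split the product at any place as $P_\Sigma=M\ast P$, where $P$ may be a point. Then $\Phi_M$ is the holonomy along a curve that separates $\Sigma$. The case of \cite{Xu} is $M=\mathcal C_1\ast\mathcal C_2$. As shown there,
$$\FR(r)=\pi_P+\rho_P(r)$$
is the Fock-Rosly bivector on $P$ for the r-matrix with skew part $r$ and symmetric part the Casimir element. By a \emph{moduli r-matrix with holonomy $a$} we mean the germ of the r-matrix of a cross-section of some such $M$, at a point where $\Phi_M=a$.

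\subsection{The universal dynamical Fock-Rosly bracket}
For a minimal slice $N$, the Poisson structure $\Pi(\Lambda_N,P)$ on $N\times P$ is
\begin{equation}\label{univ}
\{f,f'\}=\pi_N(df,df'),\quad \{f,F\}=\rho_P(\theta_N^\sharp df)F,\quad \{F,F'\}=\FR(r_N)(dF,dF'),
\end{equation}
for $f,f'\in C^\infty(N)$ and $F,F'\in C^\infty(P)$. Its coefficients are given by \eqref{system}. They depend neither on $M$ nor on the surface.

\begin{thm}\label{main}
Let $G$ be any Lie group whose Lie algebra has a nondegenerate $G$-invariant symmetric form. Let $\Sigma$, the classes $\mathcal C_i$, the splitting $P_\Sigma=M\ast P$ and the element $a\in G$ be arbitrary. Let $N$ be a minimal slice at $a$.
\begin{itemize}
\item[(a)] The manifold $Y=\Phi_M^{-1}(N)$ is symplectic. Consider the open part of the moduli space where $\Phi_M$ is conjugate to a point of $N$. There the Atiyah-Bott bracket is obtained from the product of $Y$ and \eqref{univ} by reducing along the $\dim\g_a$ first class constraints $\Phi_M(y)=n$ and imposing $n\,\Phi_P(p)=1$.
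\item[(b)] Let $S\subset\Phi_M^{-1}(a)$ be as in Theorem \ref{complete}. Near $S$ the gauge can be fixed completely, so that the reduced bracket on $S\times N\times P$ is the product of the symplectic manifold $S$ and \eqref{univ}. The relation in $\pi_1(\Sigma)$ becomes $n\,\Phi_P(p)=1$, which does not involve $S$.
\item[(c)] Every moduli r-matrix with holonomy $a$ is equivalent to the product of a symplectic vector space and $\Lambda_N$. Two moduli r-matrices with holonomies $a$ and $a'$ are equivalent if and only if their bases have the same dimension and $\Ad_a$, $\Ad_{a'}$ are conjugate in $\Ad(G)$.
\item[(d)] In every gauge, a moduli r-matrix with holonomy $a$ has $\operatorname{rank}\theta\ge\dim\g_a$. Equality holds for the gauge in (b), so the number of dynamical variables in \eqref{univ} is the least possible.
\end{itemize}
\end{thm}
\pf Part (a) is Theorem \ref{partial}. Part (b) follows from Theorem \ref{complete} and \cite[Theorem 2.12]{Xu}.

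By Lemma \ref{section}, a moduli r-matrix on $U$ with holonomy $a$ is transitive of type $\fl_a$. The same is true of $\R^{2k}\times\Lambda_N$, where $2k=\dim U-\dim\g_a$. Since $\Ad_g\fl_a=\fl_{gag^{-1}}$, part (c) follows from Theorem \ref{class}(b).

For (d), at the base point we have $\theta^\sharp(\ker\pi^\sharp)=\fl_a\cap\g=\g_a$. On the other hand, $\operatorname{rank}\theta_N\le\dim N=\dim\g_a$. \qed

\medskip
The manifold $S$ in (b) is a chart of the moduli space of the subsurface that corresponds to $M$, with boundary holonomy conjugate to $a$. If $G_a$ acts freely and properly on $\Phi_M^{-1}(a)$, one may take for $S$ a section over any contractible open subset of that moduli space.

\medskip\noindent
{\bf Closed formulas.}

Let $s\in G$ satisfy $\g=\g_s\oplus\m$, where $\m=(\Ad_s-1)\g=\g_s^\perp$. This holds, for instance, when $\Ad_s$ is semisimple. We identify $\g_s$ with its dual.

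\begin{pro}\label{closed}
Put $n=s\exp(-\lambda)$ for $\lambda\in\g_s$. Suppose that at $\lambda=\lambda_0$ the operator $\ad_\lambda$ on $\g_s$ has no eigenvalue in $2\pi i\mathbb Z\setminus\{0\}$, and that $\Ad_n-1$ is invertible on $\m$. Then a neighbourhood of $\lambda_0$ parametrizes a dynamical slice. Its r-matrix is classical over $\g_s^*$, with
\begin{equation}\label{trig}
r_N^\sharp|_{\g_s}=\frac12\coth\frac{\ad_\lambda}2-\frac1{\ad_\lambda},\qquad r_N^\sharp|_{\m}=-\frac12\,\frac{\Ad_n+1}{\Ad_n-1}.
\end{equation}
For $\lambda_0=0$ it is a minimal slice at $s$.
\end{pro}
\pf Put $\sigma=\ad_\lambda$. On $\g_s$ we have $\Ad_n^{-1}=e^\sigma$ and $\vartheta(X)=\frac{1-e^\sigma}{\sigma}X$. The radial primitive of $n^*\eta$ is
$$B_N(X,X')=\Big\la\frac{\sigma-\sinh\sigma}{\sigma^2}X,X'\Big\ra .$$
The system \eqref{system} splits along $\g_s\oplus\m$. Its $\m$ part gives the second formula in \eqref{trig}. Its $\g_s$ part reads
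$$X=\sigma x-\frac\sigma2\coth\frac\sigma2\,\xi,\qquad
\alpha=\frac{\sigma-\sinh\sigma}{\sigma^2}X+\frac{\sinh\sigma}\sigma x+\frac{1-\cosh\sigma}{2\sigma}\xi .$$
The unique solution is $x=\alpha+(\frac12\coth\frac\sigma2-\frac1\sigma)\xi$ and $X=[\lambda,\alpha]-\xi$. So $\pi_N$ is the linear Poisson structure, $\theta_N^\sharp$ is the inclusion, and $r_N$ is as stated. \qed

\medskip
The solutions \eqref{trig} go back to \cite{EV}, \cite{AM} and \cite[Appendix]{ES}. Theorem \ref{main}(c) shows that, whenever $\g=\g_a\oplus(\Ad_a-1)\g$, they account for all moduli r-matrices with holonomy $a$. This covers every holonomy of a compact group. It also covers the elements of $\mathrm{ISO}(2,1)$ with nontrivial elliptic or hyperbolic Lorentz part, for which $\g_a$ is a two-dimensional Cartan subalgebra. When $\g_a$ is a Cartan subalgebra complementary to $(\Ad_a-1)\g$, we obtain the description by Cartan r-matrices given in \cite{MS,MPS}, now for every group and every surface.

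If $G$ is a linear algebraic group, every $a$ has a Jordan decomposition $a=s\exp(-\lambda_0)$ with $\lambda_0\in\g_s$ nilpotent, and Proposition \ref{closed} applies at $\lambda_0$. So by Theorem \ref{partial}, part (a) of Theorem \ref{main} holds at every flat connection with the classical r-matrix \eqref{trig} and $\dim\g_s$ constraints.

\medskip\noindent
{\bf Parabolic holonomy in $\mathrm{SL}(2,\R)$.}

For complete gauge fixing, classical r-matrices do not always suffice. Take the trace form on $\mathfrak{sl}(2,\R)$, the standard basis $e,f,h$, and
$$n(t)=\begin{pmatrix}t&-1\\1&0\end{pmatrix},\qquad B_N=0.$$
Then $\vartheta=-f\,dt$, and \eqref{system} has a unique solution for every $t\in\R$. It gives
$$\pi_N=0,\qquad\theta_N=\frac\partial{\partial t}\otimes\Big(e-f-\frac t2h\Big),\qquad r_N=\frac12\,e\wedge f.$$
This r-matrix has no poles, and it passes through elliptic, parabolic and hyperbolic holonomy. By Theorem \ref{main}(c), its germ at $t=2$ is equivalent to every moduli r-matrix for two punctures with non-central classes and holonomy $n(2)$, since the base of such an r-matrix has dimension one.

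This germ is not equivalent to a classical one. For a classical r-matrix on a one-dimensional base, the line $\fl\cap\g=\h$ is constant. Equivalences preserve the conjugacy class of this line at each point. Here the line is spanned by $e-f-\frac t2h$, which is nilpotent at $t=2$ and semisimple for nearby $t\neq2$.

\end{document}
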